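\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Uniqueness for the nonlocal Liouville equation]{Uniqueness for the nonlocal Liouville equation in $\R$\\ at and above the critical total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

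\begin{document}

\begin{abstract}
We find the exact number of solutions to
$$(-\Delta)^{\frac12}u=K(x)e^u\quad\mbox{in }\R$$
for a class of curvatures which need not be symmetric or close to a constant. Let $K$ be positive on two intervals, where it is log-concave in a conformally invariant sense, and let it be any bounded non-positive function elsewhere. Then there is at most one solution in the critical class, of total curvature $2\pi$. If $K$ is smooth, this solution exists if and only if $(-\Delta)^{\frac12}K>0$ at the top of both bumps. For these curvatures, the Nirenberg problem on the circle is thus completely solved. For non-negative $K$ with $N$ suitably log-concave bumps, we also prove existence and uniqueness when the total curvature lies between $2\pi(N-1)$ and $2\pi N$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent This paper is concerned with the number of solutions to the nonlocal Liouville equation
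\begin{equation}\label{L}\tag{L}
(-\Delta)^{\frac12}u=K(x)e^u\quad\mbox{in }\R,
\end{equation}
where $K\in L^\infty(\R)$ may change sign. Let $\U(x):=\log\frac{2}{1+x^2}$ be the standard bubble. Given $\lambda\ge1$, we consider solutions of the form
\begin{equation}\label{form}
u=\lambda\,\U+\phi,\qquad\phi\in L^\infty(\R).
\end{equation}
Their total curvature $\int_\R Ke^u\,dx$ equals $2\pi\lambda$.

The value $\lambda=1$ is critical. In this case \eqref{L} is the Nirenberg problem on the circle $\S^1\cong\R\cup\{\infty\}$: its solutions correspond to the flat conformal metrics on the unit disk $\D$ whose boundary has geodesic curvature $K$. Sufficient conditions for solvability were obtained by Chang \& Liu \cite{CL96} through Morse theory and by Ruiz \cite{R21} through degree theory. We refer to \cite{DMR15} for the blow-up analysis, and to \cite{S24,LRR26} for recent work in which the Gaussian curvature is prescribed as well. For $K=1+\varepsilon\kappa$ and $\varepsilon$ small, Battaglia, Cozzi, Fern\'andez \& Pistoia \cite{BCFP23} associate a solution to each non-degenerate critical point of the harmonic extension of $\kappa$. Under suitable assumptions, they get in this way at least $M^+-m^+-1$ solutions, where $M^+$ and $m^+$ count the local maxima and minima of $\kappa$ at which $(-\Delta)^{\frac12}\kappa>0$.

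These existence theorems bound the number of solutions from below. Much less is known from above. For constant $K$, the solutions are the bubbles \cite{OPS88,DMR15}. For positive, symmetric-decreasing and decaying $K$, Ahrend \& Lenzmann \cite{AL22} showed that a solution is determined by its value at the origin, and asked whether it is determined by its total curvature. For such $K$, however, the total curvature is always less than $2\pi$. From $2\pi$ on, solutions are unstable critical points of a non-convex functional. We are not aware of any uniqueness theorem in this range for curvatures which are neither symmetric nor nearly constant. Our goal is to prove one.

Consider two bounded intervals $I_j=(a_j,b_j)$, with $b_1<a_2$. We assume that:
\begin{align}
\circ\ &\ K>0\mbox{ in }I_1\cup I_2,\mbox{ and }K\le0\mbox{ elsewhere};\label{sign}\\
\circ\ &\ \mbox{for all }p\in(b_1,a_2)\mbox{ and }q\notin[a_1,b_2],\ \log K\mbox{ is a concave function of }t=\log\Big|\frac{x-p}{x-q}\Big|\mbox{ in each }I_j.\label{conc}
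\end{align}
Here $q=\infty$ is allowed, in which case $t=\log|x-p|$. These conditions are invariant under M\"obius transformations. They impose nothing on the heights of the two bumps, nor on the negative part of $K$. Our first main result is the following.

\begin{theorem}\label{thm1}
Let $K\in L^\infty(\R)$ satisfy \eqref{sign} and \eqref{conc}. Then \eqref{L} has at most one solution of the form \eqref{form} with $\lambda=1$.
\end{theorem}

The next result says exactly when this solution exists.

\begin{theorem}\label{thm2}
Let $K$ satisfy \eqref{sign} and \eqref{conc}, and assume that it is of class $C^{1,\alpha}$ on $\R\cup\{\infty\}$ for some $\alpha>0$. Then \eqref{L} has a solution of the form \eqref{form} with $\lambda=1$ if and only if
\begin{equation}\label{crit}
(-\Delta)^{\frac12}K(x)>0\quad\mbox{at every local maximum point $x$ of $K$ in }I_1\cup I_2.
\end{equation}
\end{theorem}

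Condition \eqref{crit} always holds on the higher bump. Thus, when each bump has a single maximum point, solvability is decided by one linear inequality, and the number of solutions is $M^+-1$, where only the maxima in $\{K>0\}$ are counted. In other words, the count of \cite{BCFP23} is exact in this non-perturbative setting. The ``if'' part of Theorem \ref{thm2} is of the same nature as the existence theorem of \cite{CL96}. The ``only if'' part is a new obstruction, which the Kazdan--Warner identity does not detect (see Remark \ref{KW}).

Assumption \eqref{conc} is automatic near non-degenerate maxima. This has the following consequence.

\begin{corollary}\label{cor}
Let $\kappa\in C^4(\S^1)$ attain its maximum at exactly two points, both non-degenerate. If $c<\max\kappa$ is close enough to $\max\kappa$, then $\kappa-c$ is the geodesic curvature of exactly one flat conformal metric on $\D$.
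\end{corollary}

Above the critical total curvature, we can handle any number of bumps.

\begin{theorem}\label{thm3}
Let $N\ge2$, $\lambda>N-1$, and $p_0<a_1<b_1<p_1<\dots<a_N<b_N<p_N$. Let $K\in L^\infty(\R)$ be positive in the intervals $I_j=(a_j,b_j)$ and zero elsewhere. Assume that, in each $I_j$,
\begin{equation}\label{concN}
\log K+(1-\lambda)\log\big((x-p_{j-1})(p_j-x)\big)\ \mbox{ is a concave function of }\ t=\log\frac{x-p_{j-1}}{p_j-x}.
\end{equation}
Then \eqref{L} has exactly one solution of the form \eqref{form} if $\lambda<N$, and none if $\lambda\ge N$.
\end{theorem}

For instance, this applies to $K=\sum_jc_j\big((x-a_j)(b_j-x)\big)_+^{\gamma}$ with $\gamma\ge\lambda-1$, whatever the positions of the intervals and the constants $c_j>0$.

The proofs rest on a global reduction, which takes the place of the Lyapunov--Schmidt reduction of \cite{BCFP23}. We freeze the total curvature of each bump, together with the negative part of $Ke^u$. The frozen problem turns out to have a single critical point, which is a minimizer. To see this we adapt the transport argument by which Calvez \& Carrillo \cite{CC12} treated the logarithmic Hardy--Littlewood--Sobolev inequality on the line, with no confinement or with a quadratic one. What makes the adaptation possible is a choice of conformal coordinates, depending on the frozen data, in which all the remaining interactions are convex.

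We then show that the minimum value is a strictly \emph{concave} function of the frozen data. The reason is that the isoperimetric inequalities for Steklov eigenvalues of Weinstock \cite{W54} and Hersch, Payne \& Schiffer \cite{HPS75} provide as many unstable directions as there are bumps. Every solution sits at the maximum of this concave function, and uniqueness follows.

\subsection*{Organization of the paper}
Section \ref{sec2} contains the reduction, the proof of Theorem \ref{thm1}, and the uniqueness and non-existence parts of Theorem \ref{thm3}. Theorem \ref{thm2} is proved in Section \ref{sec3}, and the existence part of Theorem \ref{thm3} in Section \ref{sec4}. In Section \ref{sec5} we give examples, prove Corollary \ref{cor}, and comment on what is left open.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

\noindent Throughout this section, $K$ satisfies either the hypotheses of Theorem \ref{thm1}, in which case $N=2$ and $\lambda=1$, or those of Theorem \ref{thm3}.

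We identify $\R\cup\{\infty\}$ with $\S^1$ by stereographic projection, so that the arc length is $e^{\U}dx$. Integrals with no specified domain or variable are taken over $\S^1$. Let $\DD$ be the half-Laplacian of $\S^1$, that is, the Fourier multiplier $|n|$. Then $u=\lambda\U+w$ is a solution of the form \eqref{form} if and only if $w$ is a bounded solution of
\begin{equation}\label{circle}
\DD w+\lambda=he^w\quad\mbox{on }\S^1,\qquad h:=Ke^{(\lambda-1)\U}\in L^\infty(\S^1),
\end{equation}
see \cite{DMR15}. We write $h=h_1+\dots+h_N-h_0$, where $h_j=h\chi_{I_j}$ and $h_0\ge0$, and set $M_j:=\sup h_j$.

For $w\in H^{\frac12}(\S^1)$ and $\rho\in L^2(\S^1)$, let
$$
[w]^2:=\int w\,\DD w,\qquad[\rho]_*^2:=-\frac1\pi\iint\log|\zeta-\omega|\,\rho(\zeta)\rho(\omega)\,d\zeta\, d\omega.
$$
These two seminorms are dual to each other on functions with zero mean, since $-\frac1\pi\log|\zeta-\omega|$ is the Green function of $\DD$. We recall the Lebedev--Milin inequality \cite{OPS88},
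\begin{equation}\label{LM}
E(w):=\frac1{4\pi}[w]^2+\fint w-\log\fint e^w\ge0,
\end{equation}
and its dual form,
\begin{equation}\label{HLS}
\frac{\pi}{m}\,[\rho]_*^2\le\int\rho\log\frac{2\pi\rho}{m}\qquad\mbox{if }\rho\ge0\mbox{ and }\int\rho=m.
\end{equation}
By \eqref{LM}, the map $w\mapsto e^w$ sends weakly convergent sequences in $H^{\frac12}$ to strongly convergent sequences in $L^p$, for all $p<\infty$. In particular, the $H^{\frac12}$ solutions of the equations below are continuous.

\subsection{The frozen problem}

Let $\Z$ be the convex set of all $z=(m_1,\dots,m_N,\nu)$ such that $m_j>0$, $\nu=gh_0$ for some function $g$ bounded between two positive constants, and
$$
m_1+\dots+m_N-\int\nu=2\pi\lambda.
$$
Let $\Z_0$ be the subset where $m_j<2\pi$ for all $j$. For $z\in\Z$, we define
$$
\Phi_z(w):=\frac12[w]^2+\int(\lambda+\nu)w+\sum_{j=1}^Nm_j\Big(\log\frac{m_j}{\int h_je^w}-1\Big)-\int\nu\,(\log g-1).
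$$
This functional is invariant under the addition of constants to $w$. Its critical points are the solutions of
\begin{equation}\label{frozen}
\DD w+\lambda=\rho,\qquad\mbox{where}\quad\rho:=\sum_{j=1}^N\rho_j-\nu\quad\mbox{and}\quad\rho_j:=\frac{m_jh_je^w}{\int h_je^w}.
\end{equation}

\begin{lemma}\label{lower}
Let $z\in\Z_0$, $w\in H^{\frac12}(\S^1)$, and $\max_j\frac{m_j}{2\pi}\le\vartheta\le1$. With $\rho_j$ as in \eqref{frozen}, set $S_j:=\int\rho_j\log\frac{2\pi\rho_j}{m_j}\ge0$. Then
\begin{align*}
\Phi_z(w)\ge{}&\frac{1-\vartheta}2[w]^2+\sum_j\Big(1-\frac{m_j}{2\pi\vartheta}\Big)S_j+\sum_jm_j\Big(\log\frac{m_j}{2\pi M_j}-1\Big)\\
&-\int\nu\,(\log g-1)-C\Big(\sum_{i<j}m_im_j+\|\nu\|_\infty+\|\nu\|_\infty^2\Big),
\end{align*}
where $C$ depends only on the intervals $I_j$.
\end{lemma}

\begin{proof}
We may assume that $\int w=0$. We have
\begin{equation}\label{entropy}
m_j\log\frac{m_j}{\int h_je^w}=\int\rho_j\Big(\log\frac{\rho_j}{h_j}-w\Big)\ge S_j+m_j\log\frac{m_j}{2\pi M_j}-\int\rho_jw.
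\end{equation}
Moreover, $\int\rho w\le\frac\vartheta2[w]^2+\frac1{2\vartheta}[\rho]_*^2$ and $\vartheta\ge\frac1N$. The $I_j$ have disjoint closures, so $[\rho]_*^2-\sum_j[\rho_j]_*^2$ is bounded by a multiple of the last bracket in the statement. Finally, \eqref{HLS} gives $\frac1{2\vartheta}[\rho_j]_*^2\le\frac{m_j}{2\pi\vartheta}S_j$. The claim follows by adding these inequalities.
\end{proof}

Choosing $\vartheta<1$, we see that $\Phi_z$ is coercive modulo constants for $z\in\Z_0$. It is also weakly lower semicontinuous. Hence, we may define the reduced functional
$$
G(z):=\min\Phi_z,\qquad z\in\Z_0.
$$
Along a compact segment in $\Z_0$ the coercivity is uniform, and $z\mapsto\Phi_z(w)$ is Lipschitz, uniformly for bounded $[w]$. Thus $G$ is continuous on every such segment.

\subsection{Hidden convexity}

This subsection is devoted to the following result.

\begin{proposition}\label{frozenunique}
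For every $z\in\Z$, the functional $\Phi_z$ has at most one critical point, up to additive constants. It has none if $z\notin\Z_0$.
\end{proposition}

An open arc $J\subset\S^1$ with endpoints $p\ne q$ carries the coordinate $t=\log\frac{|\zeta-p|}{|\zeta-q|}\in\R$. Up to an additive constant, this is the function $t$ of the introduction. We set $X:=|d\zeta/dt|$. Given pairwise disjoint arcs $J_j$, and points $\zeta\in J_i$ and $\omega\in J_j$ with coordinates $t$ and $s$, let
$$
\ell_{ij}(t,s):=\log\frac{|\zeta-\omega|}{\sqrt{X_i(\zeta)X_j(\omega)}}.
$$
This expression is M\"obius invariant, so it can be computed in any chart. We find that
$$
\ell_{jj}(t,s)=\ell(t-s),\qquad\mbox{where }\ \ell(\tau):=\log\Big|2\sinh\frac\tau2\Big|,
$$
and that
\begin{equation}\label{cross}
\ell_{ij}\mbox{ is a convex function of }(t,s)\mbox{ if }i\ne j.
\end{equation}
Indeed, if the two arcs are complementary, then $\ell_{ij}=\log\big(2\cosh\frac{t-s}2\big)$. Otherwise, they are bounded intervals $(a,b)$ and $(c,d)$ in some chart, with $b\le c$. Up to translations and reflections of $t$ and $s$, we then have
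$$
\ell_{ij}=\log\big((c-a)+(c-b)e^t+(d-a)e^s+(d-b)e^{t+s}\big)-\frac{t+s}2+\mbox{const},
$$
which is convex.

We now choose the arcs, in dependence of $\nu$.

\begin{lemma}\label{poles}
For every $z\in\Z$ there are pairwise disjoint open arcs $J_j\supset\overline{I_j}$ such that
$$
W_j:=-\log\big(hX_j^{1-\lambda}\big)-\frac1\pi\int\log\frac{|\zeta-\omega|}{\sqrt{X_j(\zeta)}}\,\nu(\omega)\,d\omega
$$
is a convex function of the coordinate $t$ of $J_j$ in $I_j$, for each $j$.
\end{lemma}

\begin{proof}
In the setting of Theorem \ref{thm3} we have $\nu=0$, and we take $J_j=(p_{j-1},p_j)$. Since $X_j=e^{\U}|dx/dt|$, we have $hX_j^{1-\lambda}=K|dx/dt|^{1-\lambda}$, and the claim is \eqref{concN}.

In the setting of Theorem \ref{thm1}, let $D$ and $D'$ be the two closed arcs which form $\S^1\setminus(I_1\cup I_2)$. We regard $\nu$ as a measure. Given $q\in D'$, take a M\"obius chart which sends $q$ to $\infty$. In this chart $D$ is a compact interval. Let $\beta(q)\in D$ be the barycenter of the restriction of $\nu$ to $D$, or a fixed interior point of $D$ if $\nu(D)=0$. Two such charts differ by an affine map, so $\beta$ is well defined. It is continuous and takes values in the interior of $D$. Define $\beta':D\to D'$ in the same way.

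Let $p$ be a fixed point of $\beta\circ\beta':D\to D$, and let $q:=\beta'(p)$. We take as $J_1$ and $J_2$ the two arcs with endpoints $p$ and $q$. In a chart which sends $p$ to $0$ and $q$ to $\infty$, we have $t=\log|x|$ up to a constant, and
$$
\int_Dy\,d\nu(y)=0=\int_{D'}\frac1y\,d\nu(y).
$$
By \eqref{conc}, the function $-\log h$ is convex in $t$. The second derivative in $t$ of the other term of $W_j$ is
$$
-\frac1\pi\int(x\partial_x)^2\log|x-y|\,d\nu(y)=\frac1\pi\int\frac{xy}{(x-y)^2}\,d\nu(y).
$$
For $x\in I_1\cup I_2$, we have $y/x<1$ if $y\in D$ and $x/y<1$ if $y\in D'$. As $\frac{\xi}{(1-\xi)^2}\ge\xi$ for all $\xi<1$, we conclude that
$$
\int\frac{xy}{(x-y)^2}\,d\nu(y)\ge\frac1x\int_Dy\,d\nu(y)+x\int_{D'}\frac1y\,d\nu(y)=0.\qedhere
$$
\end{proof}

The next lemma extends the argument of \cite[Section 2]{CC12} to the kernel $\ell$ and to arbitrary convex potentials.

\begin{lemma}\label{transport}
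Let $J\subset\R$ be a bounded open interval, $V:J\to\R$ be convex, and $r:J\to(0,\infty)$ be bounded. Extend $r$ by zero, and assume that $\log r+V+\frac1\pi\,\ell*r$ is constant in $J$. Then $\int_Jr<2\pi$. Moreover, if $T$ is an increasing $C^1$ diffeomorphism of $J$, other than the identity, with $r\log T'\in L^1(J)$, then
\begin{equation}\label{main}
-\int_Jr\log T'+\int_JrV'\,(T-t)+\frac1{2\pi}\iint_{J\times J}\big(\ell(T(t)-T(s))-\ell(t-s)\big)r(t)r(s)\,dt\,ds>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $U:=\frac1\pi\,\ell*r$. Since $\ell(\tau)-\log|\tau|$ is smooth and the Hilbert transform is bounded on $L^2$, we have $U\in H^1(J)$. Define
$$
\Sigma(y):=\frac1\pi\iint_{s<y<t}\ell'(t-s)\,r(s)r(t)\,ds\,dt\ge0.
$$
For every $\eta\in C_c^\infty(\R)$,
$$
\int_\R\Sigma\,\eta'=\frac1\pi\iint_{s<t}\big(\eta(t)-\eta(s)\big)\ell'(t-s)\,r(s)r(t)\,ds\,dt=\int_J\eta\,rU'.
$$
Hence $\Sigma\in W^{1,1}(\R)$ and $\Sigma'=-rU'$. As $\Sigma$ vanishes outside $J$, it tends to zero at the endpoints of $J$.

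Let $\sigma:=r-\Sigma$. Differentiating the equation for $r$, we get $\sigma'=-rV'$ in $J$. By the convexity of $V$, the bounded function $\sigma$ is first non-decreasing and then non-increasing, where one of the two pieces may be missing. Its limits at the endpoints of $J$ are non-negative. Therefore $rV'\in L^1(J)$ and
\begin{equation}\label{stress}
r=\Sigma+\sigma,\qquad\mbox{with }\ \Sigma\ge0\ \mbox{ and }\ \sigma\ge0.
\end{equation}
The function $\tau\ell'(\tau)=\frac\tau2\coth\frac\tau2$ is increasing and greater than $1$ for $\tau>0$. Thus
$$
\int_Jr\ge\int_J\Sigma=\frac1\pi\iint_{s<t}(t-s)\,\ell'(t-s)\,r(s)r(t)\,ds\,dt>\frac1{2\pi}\Big(\int_Jr\Big)^2,
$$
which is the first claim.

The same monotonicity shows that $\ell(\tau)$ is a convex function of $\log\tau$. By this and Jensen's inequality, for $s<t$ we have
\begin{equation}\label{jensen}
\ell(T(t)-T(s))-\ell(t-s)\ge(t-s)\,\ell'(t-s)\log\frac{T(t)-T(s)}{t-s}\ge\ell'(t-s)\int_s^t\log T'.
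\end{equation}
So the last term of \eqref{main} is at least $\int_J\Sigma\log T'$. Since $T$ fixes the endpoints of $J$, an integration by parts gives
$$
\int_JrV'\,(T-t)=\int_J\sigma\,(T'-1)\ge\int_J\sigma\log T'.
$$
In view of \eqref{stress}, the left-hand side of \eqref{main} is non-negative. If it vanishes, then equality holds in \eqref{jensen} for almost all $s<t$. In that case $T'$ is constant, and $T$ is the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{frozenunique}]
Take the arcs given by Lemma \ref{poles}. In the coordinate of $J_j$, the set $I_j$ is a bounded open interval. Let $w$ be a critical point of $\Phi_z$, and let $r_j:=\rho_jX_j$ be the density of $\rho_j$ in this coordinate. It is bounded, positive and continuous in $I_j$, with mass $m_j$.

By \eqref{frozen}, the function $w+\frac1\pi\int\log|\cdot-\omega|\,\rho(\omega)\,d\omega$ is constant. Using that $\int\rho=2\pi\lambda$, we deduce that
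$$
\log r_j+V_j+\frac1\pi\,\ell*r_j\ \mbox{ is constant in }I_j,\qquad\mbox{where }\ V_j(t):=W_j(t)+\frac1\pi\sum_{i\ne j}\int_{I_i}\ell_{ji}(t,s)\,r_i(s)\,ds.
$$
Each $V_j$ is convex, by Lemma \ref{poles} and \eqref{cross}. Lemma \ref{transport} then yields $m_j<2\pi$.

Let $\tilde w$ be another critical point, with densities $\tilde r_j$. Let $T_j$ be the increasing diffeomorphism of $I_j$ which pushes $r_j$ forward to $\tilde r_j$, so that $T_j'=r_j/(\tilde r_j\circ T_j)$ and $r_j\log T_j'\in L^1$. Consider the free energy
$$
\E(r):=\sum_j\int_{I_j}r_j\,(\log r_j+W_j)\,dt+\frac1{2\pi}\sum_{i,j}\iint_{I_i\times I_j}\ell_{ij}(t,s)\,r_i(t)r_j(s)\,dt\,ds.
$$
It is finite at $r$ and at $\tilde r$, since $r_j,\tilde r_j\le Ch_j$. In $\E(\tilde r)$, we change variables by means of the maps $T_j$. We then bound the convex functions $W_j$ and $\ell_{ij}$, $i\ne j$, from below by their tangents. This shows that $\E(\tilde r)-\E(r)$ is at least the sum over $j$ of the left-hand sides of \eqref{main}, written for $(I_j,V_j,r_j,T_j)$.

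If $\tilde r\ne r$, it follows that $\E(\tilde r)>\E(r)$. Exchanging the roles of $w$ and $\tilde w$, we reach a contradiction. Hence $\tilde r=r$, and $\tilde w-w$ is constant by \eqref{frozen}.
\end{proof}

\subsection{Concavity of the reduced functional}

Let $\rho$ be as in \eqref{frozen}, for a critical point $w$ of $\Phi_z$, and set
$$
Q(\psi):=[\psi]^2-\int\rho\,\psi^2.
$$
For $a\in\D$, we write $\varphi_a(\zeta):=\frac{\zeta+a}{1+\bar a\zeta}$.

\begin{lemma}\label{negative}
The form $Q$ is negative definite on an $N$-dimensional subspace of $H^{\frac12}(\S^1)$.
\end{lemma}

\begin{proof}
Assume first that we are in the setting of Theorem \ref{thm1}. We use the centering argument of \cite{W54,H70}, which does not need $\rho$ to have a sign. The map $a\mapsto\fint\rho\,\varphi_a$ extends continuously to $\overline\D$ and is the identity on $\S^1$. Hence it vanishes at some $a\in\D$. The real and imaginary parts $\psi_1,\psi_2$ of $\varphi_a$ then lie in the hyperplane $Y:=\{\psi:\int\rho\psi=0\}$, which is the $Q$-orthogonal complement of the constants. Also,
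$$
Q(\psi_1)+Q(\psi_2)=2\pi-\int\rho=0.
$$
If $Q$ were non-negative on $Y$, then $\psi_1$ and $\psi_2$ would belong to its kernel. This means that $\rho\,\varphi_a=\DD\varphi_a=|\varphi_a'|\,\varphi_a$, which is impossible because $\rho\le0$ outside $I_1\cup I_2$. So $Q(\psi)<0$ for some $\psi\in Y$. Since $Q(1)=-2\pi$, the span of $1$ and $\psi$ is the desired subspace.

In the setting of Theorem \ref{thm3} we have $\rho\ge0$. Take smooth positive functions $\rho^n\to\rho$ in $L^2$, with $\int\rho^n=2\pi\lambda$. By the inequality of \cite{HPS75}, the eigenvalues $0=\mu_0<\mu_1\le\dots$ of the problem $\DD\psi=\mu\rho^n\psi$ satisfy $\mu_i\int\rho^n\le2\pi i$. On the span of the first $N$ eigenfunctions we thus have $[\psi]^2\le\frac{N-1}\lambda\int\rho^n\psi^2$. On the other hand, the Sobolev and Poincar\'e inequalities give
$$
\Big|\int(\rho^n-\rho)\psi^2\Big|\le C\|\rho^n-\rho\|_{L^2}\Big([\psi]^2+\int\rho^n\psi^2\Big).
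$$
As $\lambda>N-1$, the claim follows for $n$ large.
\end{proof}

\begin{proposition}\label{concave}
The function $G$ is strictly concave on $\Z_0$.
\end{proposition}

\begin{proof}
Let $z$ be an interior point of a segment in $\Z_0$, with direction $\dot z=(\dot m_1,\dots,\dot m_N,\dot\nu)\ne0$. Let $w$ minimize $\Phi_z$. If $\int\rho_j\psi=0$ for all $j$, then
$$
Q(\psi)\ge[\psi]^2-\sum_j\int\rho_j\psi^2=\Phi_z''(w)[\psi,\psi]\ge0.
$$
Consequently, the linear map $\psi\mapsto\big(\int\rho_j\psi\big)_j\in\R^N$ is injective on the subspace given by Lemma \ref{negative}, and hence bijective. Choose $\psi$ in that subspace with $\int\rho_j\psi=\dot m_j$ for all $j$. A direct computation gives
\begin{align*}
\frac{d^2}{ds^2}\Big|_{s=0}\Phi_{z+s\dot z}(w+s\psi)&=[\psi]^2-\sum_j\int\rho_j\psi^2+2\int\dot\nu\,\psi-\int_{\{h_0>0\}}\frac{\dot\nu^2}\nu\\
&=Q(\psi)-\int_{\{h_0>0\}}\nu\,\Big(\psi-\frac{\dot\nu}\nu\Big)^2.
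\end{align*}
This is negative unless $\psi=0$ and $\dot\nu=0$, which would mean that $\dot z=0$.

We have shown that, at each interior point of the segment, $G$ is touched from above by a $C^2$ function with negative second derivative. So the difference between $G$ and an affine function never has an interior minimum on a segment. Since $G$ is continuous on segments, it is strictly concave.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm1}]
Let $w$ solve \eqref{circle}, and define
$$
z(w):=\Big(\int h_1e^w,\dots,\int h_Ne^w,\,h_0e^w\Big).
$$
Integrating \eqref{circle}, we see that $z(w)\in\Z$. Moreover, $w$ is a critical point of $\Phi_{z(w)}$. By Proposition \ref{frozenunique}, we have $z(w)\in\Z_0$, and $w$ is the minimizer of $\Phi_{z(w)}$.

For $z\in\Z_0$, let $\dot z:=z-z(w)$. Then
$$
\frac d{ds}\Big|_{s=0}\Phi_{z(w)+s\dot z}(w)=\int\dot\nu\,w+\sum_j\dot m_j\log1-\int\dot\nu\log e^w=0.
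$$
Hence $G(z(w)+s\dot z)\le G(z(w))+o(s)$ as $s\to0^+$. By Proposition \ref{concave},
\begin{equation}\label{max}
G(z)<G(z(w))\quad\mbox{for all }z\in\Z_0\setminus\{z(w)\}.
\end{equation}
Therefore, any two solutions $w$ and $\tilde w$ satisfy $z(w)=z(\tilde w)$. By Proposition \ref{frozenunique} they differ by a constant, which is zero because $\int h_1e^w=\int h_1e^{\tilde w}$.
\end{proof}

The same argument proves uniqueness in Theorem \ref{thm3}. It also proves non-existence for $\lambda\ge N$, since $\Z_0$ is then empty.

\section{Proof of Theorem \ref{thm2}}\label{sec3}

\noindent Here $\lambda=1$ and $h\in C^{1,\alpha}(\S^1)$. Let $P_a(\zeta):=\frac{1-|a|^2}{|\zeta-a|^2}$ be the Poisson kernel, and let
$$
\Gamma(a):=\fint hP_a=\fint h\circ\varphi_a
$$
be the harmonic extension of $h$ to $\D$. We have $\Gamma\in C^1(\overline\D)$, and its outer normal derivative $\DD h$ has the same sign as $(-\Delta)^{\frac12}K$. The bubbles $w_a:=\log P_a$ satisfy $\frac12[w_a]^2+\int w_a=0$. By \eqref{conc}, the critical points of $h$ in $I_j$ are exactly the points where $h=M_j$. They form a compact arc $\mathcal M_j\subset I_j$, possibly a single point.

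\subsection{The condition is necessary}

Let $w$ be a solution, with $z(w)=(m_1,m_2,\nu)$. For $s\in(0,1]$, set
$$
z_s=(m_1^s,m_2^s,s\nu):=\big(2\pi(1-s)+sm_1,\,sm_2,\,s\nu\big)\in\Z_0.
$$
By Proposition \ref{concave} and \eqref{max}, the function $s\mapsto G(z_s)$ is strictly increasing. By Lemma \ref{lower} with $\vartheta=1$, its limit as $s\to0^+$ is at least $-2\pi(1+\log M_1)$. Thus
\begin{equation}\label{corner}
G(z_s)>-2\pi(1+\log M_1)\quad\mbox{for all }s\in(0,1].
\end{equation}

Let $a\in\D$ be close to a point of $\mathcal M_1$. Then $\Gamma(a)>0$, and the ratio $\int h_2P_a\big/\int h_1P_a$ is positive and small. Hence this ratio equals $m_2^s/m_1^s$ for some $s\in(0,1]$. We can therefore choose $c\in\R$ so that $v:=w_a+c$ satisfies $\int h_je^v=m_j^s$ for $j=1,2$. Using the elementary inequality $g\,(v-\log g+1)\le e^v$, we obtain
$$
G(z_s)\le\Phi_{z_s}(v)\le\frac12[v]^2+\int v-\int he^v=2\pi\big(c-e^c\,\Gamma(a)\big)\le-2\pi\big(1+\log\Gamma(a)\big).
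$$
Comparing with \eqref{corner}, we get $\Gamma(a)<M_1$. By Hopf's lemma, $\DD h>0$ on $\mathcal M_1$. The same argument applies to $\mathcal M_2$, and \eqref{crit} follows.

\subsection{The condition is sufficient}

We follow the mountain pass scheme of Chang \& Yang \cite{CY87}. Assume \eqref{crit} and, without loss of generality, that $M_2\le M_1$. On the Hilbert space $\HH:=H^{\frac12}(\S^1)/\R$, with norm $[\,\cdot\,]$, we consider
$$
\I_h(w):=e^{-E(w)}\,\frac{\fint he^w}{\fint e^w},
$$
with $E$ as in \eqref{LM}. Up to an additive constant, a critical point with $\I_h>0$ solves \eqref{circle}. Note that $\I_h(w_a)=\Gamma(a)$.

The map $w\mapsto v:=w\circ\varphi_a+\log|\varphi_a'|$ is an affine isometry of $\HH$. It preserves $E$, and $\I_h(w)=\I_{h\circ\varphi_a}(v)$. There is a unique $a=a(w)\in\D$ for which $\int\zeta e^v=0$; it depends continuously on $w$, and $a(w_b)=b$, see \cite{DE86}. For this choice of $a$, the improved Lebedev--Milin inequality of \cite{OPS88,W88} states that
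\begin{equation}\label{improved}
E(w)=E(v)\ge\frac1{8\pi}[v]^2.
\end{equation}
We normalize $v$ by $\fint e^v=1$. Observe that a positive lower bound for $\I_h(w)$ gives an upper bound for $[v]$.

\begin{lemma}\label{barrier}
For $d>0$ small enough, there is $M'<M_2$ such that $\I_h(w)\le M'$ whenever $\operatorname{dist}(a(w),\mathcal M_2)=d$.
\end{lemma}

\begin{proof}
We may assume that $\I_h(w)\ge M_2/2$. Then $[v]\le C$, and so $\|e^v-1\|_{L^3}\le C[v]$. Write $a=a(w)=(1-\delta)\omega$, with $\omega\in\S^1$. Since $h$ is Lipschitz,
$$
\int|h\circ\varphi_a-h(\omega)|^{\frac32}\le C\int P_a(\zeta)\,|\zeta-\omega|^{\frac32}\,d\zeta\le C\delta.
$$
For $d$ small we also have $\Gamma(a)\ge M_2/2$. By \eqref{improved} and the H\"older and Young inequalities,
\begin{align*}
\I_h(w)&=e^{-E(v)}\Big(\Gamma(a)+\fint\big(h\circ\varphi_a-h(\omega)\big)(e^v-1)\Big)\\
&\le e^{-[v]^2/8\pi}\big(\Gamma(a)+C\delta^{\frac23}[v]\big)\le\Gamma(a)+C\delta^{\frac43}.
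\end{align*}
By \eqref{crit}, we have $\Gamma(a)\le h(\omega)-2c\delta$ near $\mathcal M_2$, for some $c>0$. Hence $\I_h(w)\le h(\omega)-c\delta$ if $d$ is small. The right-hand side is continuous and less than $M_2$ on the compact set $\{a\in\overline\D:\operatorname{dist}(a,\mathcal M_2)=d\}$. The lemma follows.
\end{proof}

Fix such a $d$, smaller than $\operatorname{dist}(\mathcal M_1,\mathcal M_2)$. Choose $e_j\in\D$ close to $\mathcal M_j$, with $\Gamma(e_j)>\max\{M',0\}$, and let
$$
c_*:=\sup_\gamma\,\min_{[0,1]}\,\I_h\circ\gamma,
$$
where $\gamma$ ranges over the paths in $\HH$ from $w_{e_1}$ to $w_{e_2}$. Lemma \ref{barrier} gives $c_*\le M'$. The path $\log\big((1-s)P_{e_1}+sP_{e_2}\big)$ shows that $c_*>0$.

We now add the rotations as an extra variable, using a device of Jeanjean \cite{J97}. The functional
$$
(w,s)\mapsto\I_{h(\cdot+s)}(w)=\I_h\big(w(\cdot-s)\big)
$$
is of class $C^1$ on $\HH\times\R$. Its mountain pass level between $(w_{e_1},0)$ and $(w_{e_2},0)$ is again $c_*$. The mountain pass theorem provides a Palais--Smale sequence at this level. After rotating its terms, we obtain $w_n\in\HH$ such that
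\begin{equation}\label{PS}
\I_h(w_n)\to c_*,\qquad\I_h'(w_n)\to0,\qquad\I_{h'}(w_n)\to0,
\end{equation}
where $h'$ is the tangential derivative of $h$.

The corresponding functions $v_n$ are bounded in $H^{\frac12}$. Along a subsequence, $v_n\rightharpoonup v$ and $a_n:=a(w_n)\to a\in\overline\D$. Also, $h\circ\varphi_{a_n}$ converges boundedly and almost everywhere to a function $h_\infty$. This is $h\circ\varphi_a$ if $a\in\D$, and the constant $h(a)$ if $a\in\S^1$. By \eqref{PS},
$$
\DD v_n+1-\frac{(h\circ\varphi_{a_n})\,e^{v_n}}{\fint(h\circ\varphi_{a_n})\,e^{v_n}}\to0\quad\mbox{in }H^{-\frac12}(\S^1),
$$
and the denominators are at least $c_*/2$ for $n$ large. So $v_n\to v$ strongly, and $v$ is a critical point of $\I_{h_\infty}$ at level $c_*$.

If $a\in\D$, this gives a solution of \eqref{circle}. If $a\in\S^1$, then $\DD v+1=e^v$, so that $v$ is a bubble \cite{OPS88,DMR15}. Since $\int\zeta e^v=0$, we must have $v=0$. Then \eqref{PS} yields $h(a)=c_*>0$ and $h'(a)=0$. Thus $a\in\mathcal M_1\cup\mathcal M_2$ and $c_*\ge M_2$, which contradicts $c_*\le M'$. The proof of Theorem \ref{thm2} is complete.\qed

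\section{Proof of Theorem \ref{thm3}}\label{sec4}

\noindent Only the existence of a solution for $N-1<\lambda<N$ remains to be proved. In this case $\nu=0$, and $\Z_0$ is a bounded, relatively open polytope on which $m_j\ge2\pi(\lambda-N+1)>0$ for all $j$.

Let $w_z$ be the minimizer of $\Phi_z$ with zero mean, and set $A_j(z):=\int h_je^{w_z}$. By Proposition \ref{frozenunique} the minimizer is unique, and by Lemma \ref{lower} it is locally bounded with respect to $z$. Hence it depends continuously on $z$ in the weak topology, and the $A_j$ are continuous. From the inequalities
$$
\Phi_{z'}(w_{z'})-\Phi_z(w_{z'})\le G(z')-G(z)\le\Phi_{z'}(w_z)-\Phi_z(w_z),
$$
we deduce that $G$ is of class $C^1$, with $dG(z)[\dot z]=\sum_j\dot m_j\log(m_j/A_j)$. At a critical point of $G$, the ratios $m_j/A_j$ share a common value $e^c$, and $w_z+c$ solves \eqref{circle}.

Let $\bar m:=2\pi\lambda/N<2\pi$. We claim that
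\begin{equation}\label{inward}
\sum_j(m_j-\bar m)\log A_j\to+\infty\quad\mbox{as $z$ approaches the boundary of }\Z_0.
\end{equation}
Given \eqref{inward}, near the boundary $G$ decreases along the rays issuing from $(\bar m,\dots,\bar m)$. It then has an interior maximum, and the theorem follows.

To prove the claim we make three observations, in which the constants do not depend on $z$.

First, $w_z=-\frac1\pi\int\log|\cdot-\omega|\,\rho(\omega)\,d\omega$ is bounded from below, since $\rho\ge0$. Hence $A_j\ge c>0$ for all $j$.

Second, $A_j\le C$ whenever $m_j\le\frac12(\bar m+2\pi)$. Indeed, $G(z)\le\Phi_z(0)\le C$, so Lemma \ref{lower} with $\vartheta=1$ gives $S_j\le C$. Then $[\rho_j]_*\le C$ by \eqref{HLS}. As the $I_i$ have disjoint closures, $\int\rho_jw_z\le[\rho_j]_*^2+C$. The bound on $A_j$ now follows from \eqref{entropy}.

Third, $\max_jA_j\to\infty$ as $z$ approaches the boundary. Otherwise, the inequality $G(z)\le C$ would bound $[w_z]$ along a sequence converging to a point $z_\infty\in\Z\setminus\Z_0$. Passing to the limit in \eqref{frozen}, we would get a critical point of $\Phi_{z_\infty}$, against Proposition \ref{frozenunique}.

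By the first two observations, every term in \eqref{inward} is bounded from below. By the last two, the term with the largest $A_j$ tends to $+\infty$. This proves the claim.\qed

\section{Examples and remarks}\label{sec5}

\noindent Let $K$ be positive and of class $C^2$ in an interval $(a,b)$, and let $p,q\notin[a,b]$. Let $X$ be a polynomial which is positive in $(a,b)$, has $p$ and $q$ as its zeros, and has degree two, or degree one if $q=\infty$. Then $|dx/dt|$ is a multiple of $X$. Hence the concavity required in \eqref{conc} and \eqref{concN} reads
\begin{equation}\label{ode}
-\Big(X\frac{K'}K\Big)'\ge(1-\lambda)X''\quad\mbox{in }(a,b).
\end{equation}
For the parabola $\Pi(x):=(x-a)(b-x)$, we have
\begin{equation}\label{parabola}
-\Big(X\frac{\Pi'}\Pi\Big)'=\frac{X(a)}{(x-a)^2}+\frac{X(b)}{(b-x)^2}-X''.
\end{equation}

\begin{example}\label{ex}
Let $\Pi_j(x):=(x-a_j)(b_j-x)$ and $K=\sum_jc_j\Pi_j^{\gamma}\chi_{I_j}-K_0$, where $c_j>0$, $\gamma\ge0$, and $K_0\ge0$ is bounded and vanishes in the intervals $I_j$.

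(a) Let $K_0=0$. In \eqref{concN} we may take $X''=-2$. By \eqref{parabola}, Theorem \ref{thm3} applies whenever $\gamma\ge\lambda-1$.

(b) Let $N=2$, $\lambda=1$, and let $K_0$ be arbitrary. Condition \eqref{conc} is trivial for $\gamma=0$. It holds for every $\gamma$ if neither interval is longer than $\frac12(b_2-a_1)$. Indeed, in $I_1$ we have $X''\le0$ unless $b_2<q<\infty$. In that case we take $X=(p-x)(q-x)$, so that $X''=2$ and $X(a_1)\ge2(b_1-a_1)^2$. The right-hand side of \eqref{parabola} is thus always non-negative. The interval $I_2$ is treated in the same way.

(c) In (b), take $\gamma>1$ and $K_0=0$. Let $K_j:=\Pi_j^\gamma\chi_{I_j}$, and let $x_j$ be the midpoint of $I_j$. By Theorems \ref{thm1} and \ref{thm2}, there is exactly one solution if
$$
\frac{\int_\R K_1(y)(x_2-y)^{-2}\,dy}{\pi(-\Delta)^{\frac12}K_2(x_2)}<\frac{c_2}{c_1}<\frac{\pi(-\Delta)^{\frac12}K_1(x_1)}{\int_\R K_2(y)(x_1-y)^{-2}\,dy},
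$$
and there is none otherwise.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor}]
For $c$ close to $\max\kappa$, the set where $K:=\kappa-c$ is positive consists of two short arcs. To check \eqref{conc} on one of them, we use a chart in which the other maximum point is at infinity. The arc becomes an interval $(a,b)$ of small length $d$. There $K=\Pi e^f$, with $f$ bounded in $C^2$ uniformly in $c$, because $-e^f$ is the second divided difference of $\kappa$ at $a$, $b$ and $x$.

In this chart $p<a<b<q$, and we take $X=(x-p)(q-x)$. Let $\mu:=X(a)+X(b)$. Since $X-\Pi$ is affine, we have $X\le\mu+d^2$ and $|X'|\le\mu/d+d$ in $(a,b)$. By \eqref{parabola},
$$
-\Big(X\frac{K'}K\Big)'\ge2+\frac\mu{d^2}-C\Big(\frac\mu d+d+\mu+d^2\Big)>0
$$
for $d$ small. This is \eqref{ode}. Condition \eqref{crit} holds because both maxima are global. The result follows from Theorems \ref{thm1} and \ref{thm2}.
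\end{proof}

\begin{remark}\label{KW}
The Kazdan--Warner identity excludes solutions when the derivative of $K$ along some M\"obius vector field has a sign. In Theorem \ref{thm2} this never happens: the derivative of $K$ changes sign at least four times on $\S^1$, whereas such a field has at most two zeros. Nevertheless, Example \ref{ex}(c) has no solution when $c_2/c_1$ is large.
\end{remark}

\begin{remark}
The proof of Proposition \ref{concave} shows that, at a solution, $Q$ has exactly $N$ negative directions. One of them is given by the constants. So the solutions in Theorems \ref{thm1} and \ref{thm3} are saddle points of the mean field functional, of Morse index $N-1$. By uniqueness, the metric in Theorem \ref{thm1} is invariant under every conformal symmetry of $K$.
\end{remark}

\begin{remark}
Our method needs $K$ to be non-positive between the bumps. It gives no upper bound on the number of solutions when $K$ is positive everywhere, as in \cite{BCFP23}. Nor does it count the solutions with $\lambda=1$ when there are three or more bumps. Both problems are left open here.
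\end{remark}

\end{document}
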